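\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Open Problem}
\newcommand{\FC}{\mathrm{FC}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\Pow}{\mathcal P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\newcommand{\rest}{\mathord{\restriction}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{On forcing the categoricity of complete second order theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for any cardinal $\theta$ a set forcing makes every complete finitely axiomatized second order theory with an uncountable model of size at most $\theta$ categorical. Under GCH the forcing preserves all cofinalities. This covers regular limit cardinals and cardinals of cofinality $\omega$, and answers a question of Saarinen, V\"a\"an\"anen and Woodin. A class forcing, which also preserves GCH, does the same for all uncountable cardinals at once. It yields a model of PD in which every complete finitely axiomatized second order theory is categorical. We show that set forcing cannot always achieve this. We also answer two further questions of the same authors: no complete recursively axiomatized second order theory has a model whose size is an $I_0$-cardinal, and under PD there is such a theory with exactly $\aleph_1$ countable models.
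\end{abstract}

\section{Introduction}

Call a second order theory \emph{complete} if any two of its models satisfy the same second order sentences, and \emph{categorical} if any two of its models are isomorphic. Whether the first property implies the second for finitely axiomatized theories is a question going back to Fraenkel and Carnap (see \cite{AC}). For an infinite cardinal $\mu$, let $\FC(\mu)$ state that every complete finitely axiomatized second order theory with a model of size $\mu$ is categorical. Let $\FC$ state that this holds for all $\mu$.

Ajtai \cite{Ajtai} proved that in $L$ a countable structure is determined by its second order theory. Solovay \cite{Solo} proved that $\FC$ holds in $L$ and fails in a generic extension of $L$. Saarinen, V\"a\"an\"anen and Woodin \cite{SVW} proved $\FC$ in $L[U]$ and derived $\FC(\omega)$ from PD. They showed that a failure of $\FC(\mu)$ at every uncountable second order characterizable $\mu$ can be forced over any model. In the positive direction they forced $\FC(\kappa)$ for one cardinal $\kappa$ at a time, where $\kappa$ is the successor of a regular cardinal or a singular strong limit of uncountable cofinality. Their Open Problem~3 asks whether $\FC(\kappa)$ can always be forced for regular limit cardinals and for singular cardinals of cofinality $\omega$.

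We give a positive answer by a method that does not depend on the cofinality. One set forcing treats all uncountable cardinals up to a given bound (Theorem~\ref{set}). Consequently $\FC(\aleph_\omega)$, for instance, is independent of large cardinals. One class forcing treats all uncountable cardinals and preserves GCH (Theorem~\ref{class}). Over some models no set forcing gives $\FC$ (Theorem~\ref{noset}). The last sections deal with Open Problem~4 of \cite{SVW}, on $I_0$-cardinals (Theorem~\ref{izero}), and with their analogue of Vaught's Conjecture (Theorem~\ref{vaught}).

We fall short of the larger goal of deciding whether the full statement $\FC$ is compatible with a supercompact cardinal. Our set forcing preserves the large cardinals above it, but makes $2^{\aleph_2}$ exceed $\theta$. Our class forcing preserves strong limit cardinals, but leaves no measurable cardinal.

The closest earlier work concerns definable well-orders. Asper\'o and Friedman \cite{AF1,AF2} force them for $H(\kappa^+)$ with $\kappa$ regular and uncountable. The main theorem of \cite{AF1} includes inaccessible $\kappa$, so for these Problem~3 can already be answered from that paper, and the essential new case is cofinality $\omega$. Definable well-orders together with a large power set are forced in \cite{Har}, and for regular $\kappa$ in \cite{FL,AHL}. Schlutzenberg \cite{Sch} obtains well-orders definable from parameters at all uncountable cardinals of short extender mice. Our construction combines the theorem of \cite{AF2} with classical tools: Stewart's generic Kurepa tree, Silver's branch lemma \cite{Sil}, almost disjoint coding \cite{JS}, club shooting \cite{AS}, and McAloon's idea of a generic that codes itself \cite{McA}.
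\medskip

\noindent\emph{Notation:} \emph{Lightface} means first order definable without parameters. $\WO(\mu)$ states that $\Pow(\mu)$ has a well-order that is lightface over $(H(\mu^+),\in)$. An \emph{$\omega_2$-tree} is a subset of ${}^{<\omega_2}2$, closed under initial segments, whose levels have size at most $\aleph_1$. A \emph{branch} is a function $z\colon\omega_2\to2$ all of whose proper initial segments lie in the tree. For sets of ordinals we put $B\oplus x=\{2\cdot i:i\in B\}\cup\{2\cdot i+1:i\in x\}$, and $\chi_x$ is the characteristic function of $x$.

\section{Well-orders and categoricity}

Second order logic over an infinite set of size $\mu$ interprets $(H(\mu^+),\in)$, uniformly in $\mu$, by means of well-founded extensional relations. Hence an isomorphism invariant property of infinite structures $M$ that is uniformly lightface over $H(|M|^+)$ is expressed by a second order sentence. This gives the following known lemma (compare \cite{Solo} and \cite[Section 6]{SVW}).

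\begin{lemma}\label{wo}
$\WO(\mu)$ implies $\FC(\mu)$.
\end{lemma}

\begin{proof}
Let $\phi$ be a complete sentence with a model of size $\mu$. We may assume that its vocabulary is finite. The second order sentence ``$\phi$ has a model smaller than my universe'' fails in a model of $\phi$ of least size, and hence in all models of $\phi$. So they all have size $\mu$.

Code structures with universe $\mu$ by subsets of $\mu$, and let $M_0$ be the model of $\phi$ with the least code. Some second order sentence $\psi$ holds in a structure of size $\mu$ exactly when it is isomorphic to $M_0$. Since $M_0\models\phi\wedge\psi$ and $\phi$ is complete, every model of $\phi$ satisfies $\psi$.
\end{proof}

Let $(\dagger)$ be the conjunction of CH, $2^{\aleph_1}=\aleph_2$, and the statement that $H(\omega_2)$ has a lightface well-order. It is preserved by any forcing that adds no new $\omega_1$-sequences of ordinals, since such a forcing does not change $H(\omega_2)$ or $\omega_2$. Our starting point is:

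\begin{theorem}[Asper\'o and Friedman \cite{AF2}]\label{af}
Assume CH and $2^{\aleph_1}=\aleph_2$. Then there is a poset that preserves cofinalities and cardinal exponentiation and forces $(\dagger)$.
\end{theorem}

\section{Making a parameter definable}

Both of our constructions first produce well-orders that are definable from a subset of $\omega_2$. The next lemma removes this parameter. The forcing must also make its own generic definable, since otherwise we would only have replaced one parameter by another.

\begin{lemma}\label{self}
Assume $(\dagger)$ and let $B\subseteq\omega_2$. There is a poset $\bC$ of size $\aleph_2$, consisting of closed bounded subsets of $\omega_2$ ordered by end-extension, with the following properties. If $C$ is the union of a generic filter, then the filter is $\{C\cap(\alpha+1):\alpha\in C\}$, and:
\begin{enumerate}
\item $V[C]$ has the same $\omega_1$-sequences of ordinals and the same cofinalities as $V$.
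\item No $\omega_2$-tree of $V$ has a new branch in $V[C]$.
\item $B$ and $C$ are lightface over $H(\omega_3)^{V[C]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lhd$ be a lightface well-order of $H(\omega_2)$, and let $E$ be the set of $\alpha<\omega_2$ of cofinality $\omega_1$. For $\alpha\in E$ let $e_\alpha\colon\omega_1\to\alpha$ be the $\lhd$-least bijection. For $\xi<\omega_1$ put
\[
I_\xi=\{\beta<\omega_2:\{\alpha\in E:e_\alpha(\xi)=\beta\}\text{ is stationary}\}.
\]
For each $\beta$, the $\aleph_1$ sets $\{\alpha\in E:e_\alpha(\xi)=\beta\}$ cover a tail of $E$, so $\beta$ belongs to some $I_\xi$. Hence there is a least $\xi_0$ such that $I=I_{\xi_0}$ is unbounded in $\omega_2$. The sets
\[
S_\beta=\{\alpha\in E:e_\alpha(\xi_0)=\beta\}\qquad(\beta\in I)
\]
are stationary and pairwise disjoint, and $\beta<\min S_\beta$.

The set $I$ need not be definable after we destroy some of these stationary sets. We therefore use a code that can be read without knowing $I$. For a countably infinite $x\subseteq\omega_2$, let $x^*$ be the $\lhd$-least set that differs finitely from $x$, and let $g(x)\in\{0,1\}$ be the parity of $|x\triangle x^*|$. Removing one element from $x$ changes $g(x)$. For an unbounded $J\subseteq\omega_2$ and $i<\omega_2$, let the \emph{block} $J^i$ consist of the elements in positions $\omega\cdot i+n$, $n<\omega$, of the increasing enumeration of $J$. Put $b_i=\min I^i$, so that $i\le b_i$.

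Say that $x\subseteq\omega_2$ \emph{marks} $i$ if
\[
g(I^i)\ne\chi_{B\oplus x}(i).
\]
This depends only on $x\cap i$. A condition of $\bC$ is a nonempty closed bounded set $c\subseteq\omega_2$ such that
\[
c\cap S_{b_i}=\emptyset\quad\text{whenever $c$ marks $i$.}
\]
If $\alpha\in S_{b_i}$ then $i<\alpha$, so the requirement placed on a point $\alpha\in c$ depends only on $c\cap\alpha$. Points outside $E$ are subject to no requirement. It follows that nonempty closed initial segments of conditions are conditions, that conditions can be extended arbitrarily high, and that $\bC$ is $\sigma$-closed. Its size is $\aleph_2^{\aleph_1}=\aleph_2$.

Call $\beta\in I$ \emph{safe} for a condition $c$ if either $\beta$ is none of the $b_i$, or $\beta=b_i$ where $i\le\max c$ and $c$ does not mark $i$. Then $\beta$ is also safe for all extensions of $c$. Every condition has a safe ordinal, for example the second element of $I^0$.

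\medskip
\noindent\textbf{Claim:} Let $\beta$ be safe for $c$, let $\chi$ be large and regular, and let $y\in H(\chi)$. There is $M\prec H(\chi)$ of size $\aleph_1$, closed under $\omega$-sequences, such that $y,c,\bC\in M$ and $\alpha=M\cap\omega_2$ belongs to $S_\beta$. If $\langle c_\eta:\eta<\omega_1\rangle$ is a descending sequence in $M\cap\bC$ below $c$ with $\sup_\eta\max c_\eta=\alpha$, then $\bigcup_\eta c_\eta\cup\{\alpha\}$ is a condition.
\medskip

To see this, use CH to build a continuous increasing chain $\langle M_\zeta:\zeta<\omega_2\rangle$ of elementary submodels of size $\aleph_1$, containing $\omega_1\cup\{y,c,\bC\}$, such that ${}^\omega M_\zeta\subseteq M_{\zeta+1}$ and $\zeta\in M_{\zeta+1}$. Choose $\alpha\in S_\beta$ with $M_\alpha\cap\omega_2=\alpha$, and let $M=M_\alpha$. As $\alpha$ has cofinality $\omega_1$, $M$ is closed under $\omega$-sequences. In the second assertion only the requirement on the point $\alpha$ needs checking, and it holds because $\beta$ is safe. The Claim is proved.

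Given such an $M$, we can choose the $c_\eta$ so as to meet every dense open subset of $\bC$ that belongs to $M$. At countable limit stages we use the closure of $\bC$ and of $M$. The resulting lower bound lies in all these dense open sets. Taking $y$ to be an $\omega_1$-sequence of dense open sets, we see that $\bC$ adds no $\omega_1$-sequences of ordinals. Since $|\bC|=\aleph_2$, (1) follows. Taking $y$ to be a name for a club in $\omega_2$, we see that the lower bound forces $\alpha$ into this club. Therefore
\begin{equation}\label{stat}
\text{if $\beta$ is safe for $c$, then $c$ forces that $S_\beta$ is stationary.}
\end{equation}

For (2), suppose that $c$ forces $\dot z$ to be a new branch of the $\omega_2$-tree $T$. Then every $c'\le c$ has two extensions that force different values for $\dot z(\gamma)$, for some $\gamma$. Take $M$ and $\alpha$ from the Claim with $T,\dot z\in M$, and let $\langle\alpha_\eta:\eta<\omega_1\rangle$ increase to $\alpha$. We define conditions $c_s\in M$ below $c$ for $s\in{}^{<\omega_1}2$. Given $c_s$, choose extensions $c_{s0},c_{s1}\in M$ with maxima above $\alpha_{\dom s}$ that force different values for $\dot z(\gamma_s)$, where $\gamma_s<\alpha$. This is possible by elementarity. If $s$ has limit length, let $c_s\in M$ be a lower bound of the conditions attached to its proper initial segments.

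By the Claim, for each $x\in{}^{\omega_1}2$ the conditions $c_{x\rest\eta}$ have a lower bound. Extend it to a condition that forces $\dot z\rest\alpha=t_x$ for some $t_x\in T$. The nodes $t_x$ are pairwise distinct. So level $\alpha$ of $T$ has size at least $\aleph_2$, a contradiction.

For (3), work in $V[C]$. If $C$ marks $i$, then the club $C$ is disjoint from $S_{b_i}$. Every other $\beta\in I$ is safe for some condition in the generic filter, so $S_\beta$ is stationary by (\ref{stat}). Since $H(\omega_2)$ is unchanged, so are $\lhd$, $g$ and the functions $e_\alpha$. Let $I'_\xi$ be the set $I_\xi$ as computed in $V[C]$. Then $I'_\xi\subseteq I_\xi$ for all $\xi$, and
\[
I'_{\xi_0}=I\setminus\{b_i:C\text{ marks }i\}.
\]
Thus $\xi_0$ is still the least $\xi$ for which $I'_\xi$ is unbounded, and so $J=I'_{\xi_0}$ is lightface over $H(\omega_3)$. The block $J^i$ is $I^i\setminus\{b_i\}$ if $C$ marks $i$, and is $I^i$ otherwise. In both cases $g(J^i)=\chi_{B\oplus C}(i)$. Hence $B\oplus C$ is lightface over $H(\omega_3)$.
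\end{proof}

\section{Forcing categoricity up to a given cardinal}

\begin{theorem}\label{set}
Assume CH and $2^{\aleph_1}=\aleph_2$, and let $\theta$ be a cardinal. There is a poset that preserves cofinalities and forces $\WO(\mu)$, and hence $\FC(\mu)$, for every uncountable cardinal $\mu\le\theta$.
\end{theorem}

The plan is as follows. We add an $\omega_2$-tree with so many branches that they can serve as labels for all the elements of $H(\theta^+)$. A single generic subset of $H(\omega_2)$ then records the membership relation and a well-order on these labels. Finally Lemma~\ref{self} makes the tree and the generic set definable. The tree gains no branches in the last two steps, so the set of labels is definable as well.

\begin{proof}
We may assume $\theta\ge\aleph_2$. By Theorem~\ref{af}, pass to an extension $V_1$ that satisfies $(\dagger)$. None of the remaining three forcings adds an $\omega_1$-sequence of ordinals. So $(\dagger)$, and with it $\WO(\omega_1)$, holds in all the later models, and they have the same $H(\omega_2)$.

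\medskip
\noindent\emph{The tree.} In $V_1$ let $\rho=2^\theta$. A condition of $\bK$ is a triple $(\alpha,t,h)$ such that
\begin{itemize}
\item $\alpha<\omega_2$, and $t\subseteq{}^{\le\alpha}2$ is closed under initial segments and has size at most $\aleph_1$;
\item $h$ is a partial function from $\rho$ to $t\cap{}^\alpha2$, of size at most $\aleph_1$, with $0\in\dom h$.
\end{itemize}
We let $(\alpha',t',h')\le(\alpha,t,h)$ if $\alpha'\ge\alpha$, $t'\cap{}^{\le\alpha}2=t$, and $h'(\zeta)\supseteq h(\zeta)$ for all $\zeta\in\dom h$.

A descending sequence of length less than $\omega_2$ has a lower bound: take unions, and if the heights have no maximum, add a top level consisting of the nodes $\bigcup_\eta h_\eta(\zeta)$. Two conditions with the same $(\alpha,t)$ are compatible if their functions agree on their common domain. As $\aleph_2^{\aleph_1}=\aleph_2$, the $\Delta$-system lemma gives the $\aleph_3$-c.c. So $\bK$ preserves cofinalities.

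In the extension $V_2$, the union $T$ of the trees $t$ is an $\omega_2$-tree. By density, the indices $\zeta<\rho$ give $\rho$ distinct branches of $T$. Since $|\bK|=\rho=\rho^\theta$, counting nice names gives $2^\theta=\rho$ in $V_2$. So the set $Z$ of all branches of $T$ in $V_2$ has the same size as $H(\theta^+)^{V_2}$. Fix in $V_2$ a bijection
\[
a\colon Z\to H(\theta^+)^{V_2}
\]
and a well-order $\prec$ of $Z$, and let
\[
R=\{(z,w,0):a(z)\in a(w)\}\cup\{(z,w,1):z\prec w\}.
\]

\medskip
\noindent\emph{Coding $R$.} A \emph{node of length $\gamma$} is a triple $(s,s',i)$ with $s,s'\in{}^\gamma2$ and $i<2$. For $u=(z,w,i)\in Z\times Z\times2$ let $u\rest\gamma=(z\rest\gamma,w\rest\gamma,i)$. A condition of $\bQ\in V_2$ is a triple $(\alpha,p,F)$, where $\alpha<\omega_2$, $p$ is a set of nodes of length less than $\alpha$, $F\subseteq R$, and $p$ and $F$ have size at most $\aleph_1$. We let $(\alpha',p',F')\le(\alpha,p,F)$ if
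\begin{itemize}
\item $\alpha'\ge\alpha$, $F'\supseteq F$, and $p$ is the set of nodes in $p'$ of length less than $\alpha$;
\item $u\rest\gamma\notin p'$ whenever $u\in F$ and $\alpha\le\gamma<\alpha'$.
\end{itemize}
Descending sequences of length less than $\omega_2$ have lower bounds, given by unions. Conditions with the same $(\alpha,p)$ are compatible, so $\bQ$ is $\aleph_3$-c.c. and preserves cofinalities. By Silver's lemma $\bQ$ adds no branch to $T$. (The proof is that of Lemma~\ref{self}(2), with all the lower bounds provided by closure.)

Let $G$ be $\bQ$-generic, $V_3=V_2[G]$, and $r=\bigcup\{p:(\alpha,p,F)\in G\}$. For $u\in Z\times Z\times2$ we have
\begin{equation}\label{decode}
u\in R\iff u\rest\gamma\notin r\text{ for all sufficiently large }\gamma<\omega_2.
\end{equation}
Indeed, if $u\in R$, it is dense to put $u$ into $F$. If $u\notin R$ and $(\alpha,p,F)$ is a condition, then for every sufficiently large $\gamma\ge\alpha$ the node $u\rest\gamma$ differs from $v\rest\gamma$ for all $v\in F$. For such $\gamma$ the condition $(\gamma+1,p\cup\{u\rest\gamma\},F)$ extends $(\alpha,p,F)$.

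Say that $r$ \emph{obeys} $(\alpha,p,F)$ if $p$ is the set of nodes in $r$ of length less than $\alpha$, and $u\rest\gamma\notin r$ for all $u\in F$ and $\gamma\ge\alpha$. Every member of $G$ is obeyed by $r$. Conversely, a condition obeyed by $r$ is compatible with every member of $G$, and so belongs to $G$.

\medskip
\noindent\emph{Removing the parameter.} In $V_3$ let $B\subseteq\omega_2$ code the transitive closure of $\{(T,r)\}$. Force with the poset $\bC$ of Lemma~\ref{self} for $B$, and let $W=V_3[C]$. Then $T$, $r$ and $C$ are lightface over $H(\omega_3)^W$, and $Z$ is the set of all branches of $T$ in $W$.

\medskip
\noindent\emph{The well-orders.} Fix a cardinal $\mu$ with $\aleph_2\le\mu\le\theta$, and let $H=H(\mu^+)^W$. The sets $T$, $r$ and $C$ are lightface over $H$. Therefore so is $Z$, and by (\ref{decode}) so are $\prec$ and the relation
\[
z\mathrel{\epsilon}w\iff a(z)\in a(w).
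\]
For $z\in Z$ and $x\in H$, we have $a(z)=x$ if and only if there is a set $Y\in H$ with $z\in Y\subseteq Z$, closed under $\epsilon$-predecessors, such that the transitive collapse of $(Y,\epsilon)$ sends $z$ to $x$. For the forward direction take $Y$ to be the preimage under $a$ of the transitive closure of $\{x\}$. For the converse, $a[Y]$ is transitive, so the collapse is $a\rest Y$. Thus the relation $a(z)=x$ is lightface over $H$.

For $\tau\in H$, let $\mathrm{val}(\tau)$ be the set of $\xi<\mu$ for which there are $\alpha\in C$ and $q$ such that
\[
(\xi,\,C\cap(\alpha+1),\,q)\in\tau\quad\text{and}\quad r\text{ obeys }q.
\]
This function is also lightface over $H$. We claim that every $x\subseteq\mu$ in $W$ equals $\mathrm{val}(\tau)$ for some $\tau\in H(\mu^+)^{V_2}$.

Let $\dot x\in V_3$ be a $\bC$-name for $x$, and let
\[
\sigma=\{(\xi,c)\in\mu\times\bC:c\Vdash\xi\in\dot x\}.
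\]
Then $\xi\in x$ if and only if $(\xi,C\cap(\alpha+1))\in\sigma$ for some $\alpha\in C$. The set $\sigma$ belongs to $V_2[G]$ and is a subset of $\mu\times H(\omega_2)$, which belongs to $V_2$ and has size $\mu$. Let $\dot\sigma$ be a $\bQ$-name for $\sigma$. In $V_2$ choose, for each $(\xi,c)\in\mu\times H(\omega_2)$, an antichain $A_{\xi,c}$ that is maximal among the conditions forcing $(\xi,c)\in\dot\sigma$. Put
\[
\tau=\{(\xi,c,q):q\in A_{\xi,c}\}.
\]
The antichains have size at most $\aleph_2$, and $\bQ\subseteq H(\omega_3)$, so $\tau\in H(\mu^+)^{V_2}$. Since $G$ is the set of conditions obeyed by $r$, we have $\mathrm{val}(\tau)=x$, as claimed.

Now assign to each $x\in\Pow(\mu)^W$ the $\prec$-least $z\in Z$ such that $a(z)\in H$ and $\mathrm{val}(a(z))=x$. This is an injection of $\Pow(\mu)^W$ into $(Z,\prec)$ that is lightface over $H$. Hence $\WO(\mu)$ holds in $W$, and $\FC(\mu)$ follows by Lemma~\ref{wo}.
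\end{proof}

The assumptions on cardinal arithmetic can be removed at the cost of collapsing some small cardinals.

\begin{corollary}\label{three}
Let $\kappa>\beth_2$ be a cardinal. There is a poset that preserves all cardinals and cofinalities above $\beth_2$ and forces $\FC(\mu)$ for every uncountable $\mu\le\kappa$. In particular, $\FC(\kappa)$ can be forced while $\kappa$ remains a regular limit cardinal, or a singular cardinal of cofinality $\omega$, if it was one to begin with.
\end{corollary}

\begin{proof}
Add a Cohen subset of $\omega_1$, and then a Cohen subset of the new $\omega_2$. Each of the two posets has size at most $\beth_2^V$, and together they force CH and $2^{\aleph_1}=\aleph_2$. Now apply Theorem~\ref{set} with $\theta=\kappa$.
\end{proof}

By \cite[Section 5]{SVW}, a set forcing also makes $\FC(\mu)$ fail at every uncountable second order characterizable $\mu$. It follows that no large cardinal axiom which is preserved by set forcing, such as the existence of a proper class of supercompact or of huge cardinals, decides $\FC(\aleph_\omega)$. The same goes for $\FC$ at the least weakly inaccessible cardinal, and for the statement that $\FC$ holds at all uncountable cardinals below it.

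\section{Forcing categoricity everywhere}

To treat all cardinals at once, and to keep strong limit cardinals, we replace the tree by Jensen's coding of the universe. We use only the part of the coding that lies above $\omega_1$, and omit the final set forcing that codes the result by a real. As usual, we assume global choice when forcing with a proper class.

\begin{theorem}[Jensen \cite{BJW}; see also \cite{Fri}]\label{jensen}
Assume GCH. There is a class forcing that preserves ZFC, GCH and cofinalities, adds no $\omega_1$-sequences of ordinals, and forces $V=L[B]$ for some $B\subseteq\omega_2$.
\end{theorem}

\begin{theorem}\label{class}
Assume GCH. There is a class forcing that preserves ZFC, GCH and cofinalities, and forces $\FC(\mu)$ for every uncountable $\mu$. If there is a proper class of Woodin cardinals in the ground model, then the extension satisfies PD and $\FC$.
\end{theorem}

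\begin{proof}
Let $V_1$ be the extension given by Theorem~\ref{af}. Over $V_1$ apply Theorem~\ref{jensen}, obtaining $L[B]$. This model has the same $H(\omega_2)$ as $V_1$, and so satisfies $(\dagger)$. Now force with the poset of Lemma~\ref{self} for $B$. It has size $\aleph_2$ and adds no subsets of $\omega_1$, so GCH is preserved.

The final model is $L[D]$, where $D=B\oplus C$ is lightface over $H(\omega_3)$. For every cardinal $\mu\ge\aleph_2$, condensation gives $\Pow(\mu)\subseteq L_{\mu^+}[D]$. So the canonical well-order of $L[D]$ witnesses $\WO(\mu)$. Since $\WO(\omega_1)$ follows from $(\dagger)$, Lemma~\ref{wo} gives the first assertion.

If there is a proper class of Woodin cardinals in $V$, then PD holds in the set-generic extension $V_1$. The final model has the same reals as $V_1$, so it satisfies PD too. Thus $\FC(\omega)$ holds there by \cite[Section 3]{SVW}.
\end{proof}

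The next result shows that the bound $\theta$ in Theorem~\ref{set} cannot be dropped, and that a proper class forcing is needed in Theorem~\ref{class}. Like the counterexamples in \cite{Solo,SVW}, it rests on the homogeneity of Cohen forcing.

\begin{theorem}\label{noset}
Let $L[G]$ be the extension of $L$ by the Easton product that adds one Cohen subset to every infinite successor cardinal. In every set-generic extension of $L[G]$, $\FC(\kappa)$ fails for some uncountable $\kappa$.
\end{theorem}

\begin{proof}
Work in a set-generic extension $L[G][h]$. For an infinite successor cardinal $\kappa=\nu^+$, let $\bP_\kappa=({}^{<\kappa}2)^L$. Call $c\colon\kappa\to2$ a \emph{witness at $\kappa$} if there is $B\subseteq\nu$ such that
\[
\Pow(\nu)\subseteq L[B],\qquad c\text{ is $\bP_\kappa$-generic over }L[B],\qquad\Pow(\kappa)\subseteq L[B][c].
\]
By condensation we may replace $L[B]$ and $L[B][c]$ here by their levels of height $\kappa^+$. So being a witness is uniformly lightface over $H(\kappa^+)$.

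Witnesses exist. Choose a successor cardinal $\nu$ so large that the poset adding $h$ belongs to $L[G_{\le\nu}]$ and has size less than $\nu$ there, and let $\kappa=\nu^+$. Then $L[G_{\le\nu}][h]=L[B]$ for some $B\subseteq\nu$, and this model is an extension of $L$ by a poset of size $\nu$. By Easton's lemma, $G_{\ge\kappa}$ adds no subset of $\nu$ to $L[B]$, and $G_{>\kappa}$ adds no subset of $\kappa$ to $L[B][G_\kappa]$. So $G_\kappa$ gives a witness at $\kappa$.

Now let $\kappa=\nu^+$ be least such that there is a witness at $\kappa$. The model $N=L[B]$ does not depend on the choice of $B$, since each such $L[B]$ contains $\Pow(\nu)$. For a witness $c$ let
\[
[c]=\{c+d:d\in{}^\kappa2\cap L\text{ has bounded support}\},
\]
with addition modulo $2$. Let $M_c$ be the structure whose universe is the disjoint union of $\kappa$ and $[c]$, with the order of $\kappa$ and the relation $\{(\alpha,c'):c'(\alpha)=1\}$. It has size $\kappa$ in $N[c]$. By the minimality of $\kappa$, a single second order sentence $\phi$ says ``I am isomorphic to $M_c$ for some witness $c$ at $\kappa$''.

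If $c$ is a witness then so is $1-c$, and $M_c\not\cong M_{1-c}$ because $[c]\ne[1-c]$. So $\phi$ is not categorical. To see that it is complete, let $\psi$ be a second order sentence. As $\Pow(\kappa)\subseteq N[c]$, the statement $M_c\models\psi$ is absolute to $N[c]$. Translation by a function $d$ as above is an automorphism of $\bP_\kappa$ that leaves $M_c$ unchanged, and any two conditions can be made compatible by such a translation. So the weakest condition decides $M_{\dot c}\models\psi$ over $N$, and the truth value is the same for all witnesses.
\end{proof}

\section{Models of $I_0$ cardinality}

Following \cite{SVW}, we call $\lambda$ an \emph{$I_0$-cardinal} if there is an elementary $j\colon L(V_{\lambda+1})\to L(V_{\lambda+1})$ with critical point below $\lambda$. Open Problem~4 of \cite{SVW} asks whether every complete finitely axiomatized theory with a model of size $\lambda$ is categorical. The answer is yes, because there is no such theory. This comes from Laver's inverse limit reflection \cite{Lav}, whose proof we include.

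\begin{lemma}[Laver]\label{laver}
Let $\lambda$ be an $I_0$-cardinal and $b\in V_{\lambda+1}$. There are $\bar\lambda<\lambda$ and an elementary embedding $J\colon V_{\bar\lambda+1}\to V_{\lambda+1}$ with $b\in\ran J$.
\end{lemma}

\begin{proof}
A nontrivial elementary $k\colon V_\lambda\to V_\lambda$ extends to $V_{\lambda+1}$ by $k(x)=\bigcup_{\gamma<\lambda}k(x\cap V_\gamma)$. Let $\E_n$ be the set of those $k$ whose extension is $\Sigma_n$-elementary, and let $\E_\omega=\bigcap_n\E_n$. Each $\E_n$ with $n<\omega$ is definable over $V_{\lambda+1}$.

Fix $n$ and a length for the finite tuples $a$ below. If $m$ is large enough and $j\in\E_m$, then:
\begin{quote}
$(*)$ for all $\gamma<\crit j$ and $a,b$ from $V_{\lambda+1}$, there is $k\in\E_n$ with $\gamma<\crit k<\crit j$, $k(a)=j(a)$ and $b\in\ran k$.
\end{quote}
Indeed, apply $j$ to the parameters $\gamma,\crit j,a,j(a),b$ of this statement. The resulting statement is witnessed by $j$ itself, so $(*)$ follows by elementarity. If $j$ is an $I_0$-embedding, the same argument gives $(*)$ with $n=\omega$.

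An \emph{$n$-sequence} is a sequence $\langle k_i:i<\omega\rangle$ from $\E_n$ whose critical points $\kappa_i$ strictly increase to some $\bar\lambda<\lambda$. Define $J_i\colon V_{\bar\lambda}\to V_\lambda$ by $J_i(x)=k_i\circ\dots\circ k_{m-1}(x)$ for any $m>i$ with $x\in V_{\kappa_m}$. The ordinals $\lambda_i=\sup J_i[\bar\lambda]$ are nonincreasing and at least $\bar\lambda$. Their eventual value is closed under some $k_i$, so it equals $\lambda$ by Kunen's theorem \cite{Kun}. Thus each $J_i$ is cofinal. Extend it to $V_{\bar\lambda+1}$ by taking unions as above. Then $J_i=k_i\circ J_{i+1}$, and $J_i$ preserves atomic formulas and their negations.

Suppose that $x_i\in V_{\lambda+1}$ and $k_i(x_{i+1})=x_i$ for all $i$. Then $x_i$ and $x_{i+1}$ agree on $V_{\kappa_i}$, and
\begin{equation}\label{thread}
J_0\Big(\bigcup_i(x_i\cap V_{\kappa_i})\Big)=x_0,
\end{equation}
because $J_0(x_i\cap V_\gamma)=x_0\cap V_{J_0(\gamma)}$ for $\gamma<\kappa_i$.

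We show by induction that for each formula there is $n$ such that, for every $n$-sequence, $J_0$ preserves the formula and its negation. The only nontrivial step is to pull back an existential witness. Let $n$ work for $\psi$, let $m\ge n$ be as in $(*)$, and take an $m$-sequence with $V_{\lambda+1}\models\psi(J_0(a),b)$. Put $a_i=J_i(a)$ and $b_0=b$. By $(*)$, choose recursively $k_i'\in\E_n$ and $b_{i+1}$ such that
\[
\kappa_{i-1}<\crit k'_i<\kappa_i,\qquad k'_i(a_{i+1})=k_i(a_{i+1})=a_i,\qquad k_i'(b_{i+1})=b_i,
\]
where $\kappa_{-1}=0$. This is an $n$-sequence with the same $\bar\lambda$. Each coordinate of $a_i$ agrees with that of $a$ on $V_{\kappa_i}$. So by (\ref{thread}) the new limit map $J'_0$ satisfies $J'_0(a)=J_0(a)$ and $J'_0(\bar b)=b$ for some $\bar b$. By the induction hypothesis, $V_{\bar\lambda+1}\models\psi(a,\bar b)$.

Finally let $j$ be an $I_0$-embedding and $b_0=b$. Use $(*)$ to choose $k_i\in\E_\omega$, with critical points increasing below $\crit j$, and $b_{i+1}$ with $k_i(b_{i+1})=b_i$. Then $J=J_0$ is elementary, and $b\in\ran J$ by (\ref{thread}).
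\end{proof}

\begin{theorem}\label{izero}
If $\lambda$ is an $I_0$-cardinal, then no complete recursively axiomatized second order theory has a model of size $\lambda$.
\end{theorem}

\begin{proof}
Suppose $T$ is such a theory and $M\models T$ has universe $\lambda$. Apply Lemma~\ref{laver} to a subset of $V_\lambda$ coding $M$. Its preimage codes a structure of size less than $\lambda$ with the same second order theory. So if $\nu$ is the least size of a model of $T$, then $\nu<\lambda$, and hence $2^\nu<\lambda$.

Consider the statement ``there is a model $N$ of $T$ such that $2^{|N|}$ is at most the size of my universe''. It is expressed by one second order sentence, since $T$ is recursive and second order truth in $N$ is definable from an injection of $\Pow(N)$ into the universe. The sentence is true in $M$ and false in a model of $T$ of size $\nu$. This contradicts completeness.
\end{proof}

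\section{Theories with exactly $\aleph_1$ models}

In \cite[Section 7]{SVW} it is asked, in the context of PD, whether a complete recursively axiomatized theory must have either countably many or $2^{\aleph_0}$ countable models. A variant of the cone argument in \cite[Section 3]{SVW} shows that the answer is negative whenever CH fails.

\begin{theorem}\label{vaught}
Assume PD. There is a complete recursively axiomatized second order theory that has exactly $\aleph_1$ models up to isomorphism, all of them countable.
\end{theorem}

\begin{proof}
For a real $x$, let $\omega_1^x$ be the least ordinal not recursive in $x$. For a second order sentence $\phi$ in the vocabulary $\{<\}$, the set of $x$ with $(\omega_1^x,<)\models\phi$ is projective and Turing invariant. By Martin's theorem \cite{Mar}, it contains a cone or is disjoint from one. Let $\phi^*$ be a second order sentence which, in a countably infinite structure, says that this set contains a cone. Exactly one of $\phi^*$ and $(\neg\phi)^*$ is true in such structures.

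Let $T$ consist of the sentence ``$<$ is a countably infinite well-order'' and all the sentences $\phi^*\to\phi$. Then $T$ is recursive and complete, and it has at most $\aleph_1$ models. Intersecting countably many cones, we find a cone of $x$ for which $(\omega_1^x,<)\models T$. These ordinals $\omega_1^x$ are unbounded in $\omega_1$.
\end{proof}

\section{Open questions}

Theorem~\ref{set} uses a set forcing and Theorem~\ref{class} preserves strong limit cardinals. We do not know how to combine these features at cofinality $\omega$.

\begin{problem}
Let $\kappa$ be a strong limit cardinal of cofinality $\omega$. Is there always a set forcing that keeps $\kappa$ a strong limit cardinal and forces $\FC(\kappa)$?
\end{problem}

In the model of \cite{AF1}, supercompact cardinals are preserved and $\FC(\mu)$ holds for every regular uncountable $\mu$. However, every model of ZFC has second order characterizable strong limit cardinals of cofinality $\omega$, such as $\beth_\omega$, and our set forcing only moves these upwards.

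\begin{problem}
Is $\FC$ consistent with a supercompact cardinal? Is $\FC(\beth_\omega)$?
\end{problem}

Theorem~\ref{izero} depends on completeness being required across all cardinalities. This leaves a local version of the question.

\begin{problem}
Suppose $\lambda$ is an $I_0$-cardinal and $V_\lambda$ has a lightface well-order. If all models of size $\lambda$ of a second order sentence are second order equivalent, must they be isomorphic?
\end{problem}

\end{document}
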